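\documentclass[12pt,oneside]{amsbook}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{df}[lm]{Definition}
\newtheorem{rem}[lm]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

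\begin{center}
{\Large\bf On the Height of the Automorphism Tower\\ of Polycyclic Groups}

\bigskip
{\bf Abstract}
\end{center}

Hulse proved in 1970 that the automorphism tower of a polycyclic group
with trivial center has countable height. We determine the possible
heights: they are exactly the ordinals less than $\omega^2$.

If the Fitting subgroup has Hirsch length $d$, then the height is less
than $\omega\cdot(d+1)$. This bound holds for all virtually torsion-free,
virtually solvable minimax groups with trivial center. To prove it we let
the whole tower act on one finite dimensional nilpotent Lie algebra and
use the theory of arithmetic groups. The tall towers come from triangular
matrix groups over rings of algebraic integers.

\chapter*{Notations}

\begin{tabular}{ll}
$G_\alpha$, $\tau(G)$ & terms and height of the automorphism tower of $G$\\
$Z(G)$, $\Fit G$ & center and Fitting subgroup of $G$\\
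$C_K(G)$, $N_K(G)$ & centralizer and normalizer of $G$ in $K$\\
$g(x)$ & the conjugate $gxg^{-1}$\\
$h(G)$ & Hirsch length of $G$\\
$M^G$ & vectors of the module $M$ fixed by $G$\\
$H^\circ$, $R_u(H)$ & identity component and unipotent radical of $H$\\
$\Q$-group & linear algebraic group defined over $\Q$\\
$\mathbb{A}_f$ & ring of finite adeles of $\Q$
\end{tabular}

\chapter*{Introduction}

\section*{General}

In 1939 Wielandt~\cite{Wie} proved that a finite group with trivial center
has an automorphism tower of finite height. For an infinite group $G$ with
trivial center the tower has to be continued transfinitely. One puts
$G_0=G$ and $G_{\alpha+1}=\Aut G_\alpha$, identifies $G_\alpha$ with its
group of inner automorphisms, and takes unions at limit ordinals. The
height $\tau(G)$ is the least $\alpha$ with $G_{\alpha+1}=G_\alpha$.

Two extensions of Wielandt's theorem appeared in 1970, one for each chain
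condition. Rae and Roseblade~\cite{RR} showed that the height is finite
for \v Cernikov groups. Hulse~\cite{Hul} showed that it is countable for
polycyclic groups, and that the infinite dihedral group has height
$\omega+1$.

Much of the later work concerns arbitrary groups. Thomas~\cite{Th} proved
that $\tau(G)$ always exists and can be any ordinal, and
Hamkins~\cite{Ham} treated groups with center. Recently Halevi and
Kaplan~\cite{HK} found a countable group of height $\omega_1$. The
conclusion of Hulse's theorem is now known for all finitely generated
groups with trivial center, by a set theoretic argument
(see~\cite{ThB} and~\cite[Section 1]{BS}).

These results leave open which countable ordinals are heights of
polycyclic groups. As far as we know, no explicit upper bound has been
given, and no example of height greater than $\omega+1$. We answer this
question completely.

\begin{main}
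a) Let $G$ be a virtually polycyclic group, or more generally a virtually
torsion-free, virtually solvable minimax group. If $Z(G)=1$, then
$$
\tau(G)<\omega\cdot(d+1),\qquad\text{where } d=h(\Fit G).
$$

b) Every ordinal less than $\omega^2$ is the height of a polycyclic group
with trivial center.
\end{main}

Besides the polycyclic groups, part a) covers all finitely generated
virtually solvable matrix groups over number fields which have trivial
center.

The plan for part a) is as follows. The union of the tower has a nilpotent
normal subgroup $U$ of class at most $d$, and we show that every $G_\alpha$
is finitely generated modulo $U$. This is the main step. The groups
$G_\alpha$ are usually not solvable, and after the first limit stage they
can acquire new $S$-arithmetic sections. Once finite generation is known,
each factor of the upper central series of $U$ enters the tower within
$\omega$ steps.

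For part b) we use triangular matrices whose rows have entries in a chain
of number fields, each highly ramified over the next at the prime $2$.
Denominators appear in the top row in very small steps. As long as this
goes on, none can appear in the lower rows. So the rows fill up one after
another, and each of them takes $\omega$ steps.

Several of the tools are borrowed. Lemma~\ref{wielandt} is the usual proof
of Wielandt's theorem through the generalized Fitting subgroup
(cf.~\cite{Pet}), with a different count. Lemma~\ref{module} uses the ideal
generated by the nontrivial isotypic components of a Levi subgroup. This
device comes from Chevalley's theorem on derivation towers~\cite{Che}, whose
proof is written out by Kassabov~\cite[Section 3.3]{Kas}. Automorphisms
which are trivial modulo a nilpotent normal subgroup are a standard source
of arithmetic groups, see Segal~\cite{Seg}, Baues and Grunewald~\cite{BG},
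and Der\'e and Pengitore~\cite{DP}. Lemma~\ref{adelic} is a version of this
idea for the groups $G_\alpha$. We do not use the results of~\cite{Hul},
but we claim no novelty for the preparatory Chapter~1 in the polycyclic
case.

\section*{Structure of the manuscript}

Chapter 1 describes the locally finite and the locally nilpotent radical of
the tower. Chapter 2 collects the facts about arithmetic groups which we
need. In Chapter 3 we prove Theorem~\ref{fg} on finite generation and deduce
part a), which is Theorem~\ref{upper}. Chapter 4 can be read independently
of the others. Its Theorems~\ref{omega} and~\ref{heights} give part b).

\chapter{Radicals of the Tower}

In this chapter we construct the nilpotent normal subgroup $U$ and the
algebraic group $H$ which control the tower. The main result is
Theorem~\ref{radical}.

\section{The tower as a chain of normalizers}

\begin{df}
A virtually solvable group is called minimax if it has a finite subnormal
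series whose factors are finite, infinite cyclic or quasicyclic. The number
of infinite cyclic factors is its Hirsch length. A subgroup is called
ascendant if it is joined to the whole group by a well ordered chain,
continuous at limit ordinals, in which each term is normal in the next.
\end{df}

Throughout Chapters 1 and 3, $G$ is a virtually torsion-free, virtually
solvable minimax group with trivial center, and
$$
K=G_{\omega^2}.
$$
All ordinals in these chapters are at most $\omega^2$. If $M$ is a normal
subgroup of $K$, we write $M_\alpha=M\cap G_\alpha$.

We use freely the basic theory of minimax groups and the Mal'cev
correspondence for torsion-free locally nilpotent groups~\cite{LR,Seg}.
In particular $G$ has finite rank: for some $r\geq1$, all its finitely
generated subgroups are $r$-generated. Hence $G$ has only finitely many
homomorphisms to any given finite group. We also use that an ascendant
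locally finite subgroup lies in the locally finite radical, and that an
ascendant locally nilpotent subgroup lies in the locally nilpotent
(Hirsch--Plotkin) radical~\cite{Rob}.

The first lemma is well known.

\begin{lm}\label{cent}
We have $C_K(G)=1$, and $N_K(G_\alpha)=G_{\alpha+1}$ for $\alpha<\omega^2$.
\end{lm}
\begin{proof}
We show that $C_{G_\alpha}(G)=1$ by induction. Limit steps are clear.
Let $x\in\Aut G_\alpha$ fix $G_\beta$ pointwise, where $\beta<\alpha$. For
$y\in G_{\beta+1}$ the element $y^{-1}x(y)$ centralizes $G_\beta\geq G$, so
it is trivial. Induction on $\beta$ shows that $x=1$ if $x$ fixes $G$
pointwise. The second claim follows, because every element of
$N_K(G_\alpha)$ acts on $G_\alpha$ like some element of $G_{\alpha+1}$.
\end{proof}

\begin{lm}\label{stable}
If $M$ is normal in $K$ and $M_{\alpha+1}=M_\alpha$, then $M\leq G_\alpha$.
\end{lm}
\begin{proof}
Suppose that $M_\beta=M_\alpha$ for some $\beta\geq\alpha$. Then
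$[M_{\beta+1},G_\alpha]\leq M_\beta\leq G_\alpha$. So $M_{\beta+1}$
normalizes $G_\alpha$, and $M_{\beta+1}\leq M_{\alpha+1}=M_\alpha$. The
lemma follows by induction on $\beta$.
\end{proof}

\section{The locally finite radical}

\begin{lm}\label{wielandt}
Let $O$ be a normal subgroup and $A$ a subnormal subgroup of a finite
group. Suppose that $C_O(A)=1$ and that every subgroup of $A$ is
$r$-generated. Then $|O|\leq(b^{r+1})!$, where $b=|A\cap O|$.
\end{lm}
\begin{proof}
A component of $O$ either lies in $A$ or centralizes
$A$~\cite[31.4]{Asch}. So the product of the components has order at most
$b$.

Let $P=O_p(O)$. The subgroup $A$ is subnormal of $p$-power index in $AP$.
Hence $O^p(A)=O^p(AP)$, and $[P,O^p(A)]\leq P\cap A$. The $p$-group
$A/O^p(A)$ acts on the $p$-group $C_P(O^p(A))$ without nontrivial fixed
points, so $C_P(O^p(A))=1$. An element of $P$ is therefore determined by
its commutators with $r$ generators of $O^p(A)$, and $|P|\leq|P\cap A|^r$.

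Thus the generalized Fitting subgroup $F^*$ of $O$ has order at most
$b^{r+1}$. It contains its centralizer in $O$~\cite[31.13]{Asch}, so
$|O|\leq|F^*|\cdot|\Aut F^*|\leq|F^*|!$.
\end{proof}

\begin{lm}\label{finite}
The locally finite radical $O$ of $K$ is finite. The image of $G$ in $K/O$
has finite centralizer.
\end{lm}
\begin{proof}
Let $E$ be a finite subgroup of $K$ normalized by $G$. Only finitely many
$x\in K$ satisfy $[x,G]\leq E$. Indeed, such an $x$ is determined by the
cocycle $g\mapsto x^{-1}g(x)$, and the cocycles $G\to E$ correspond to
homomorphisms $G\to E\rtimes\Aut E$. So the second claim follows from the
first. It also follows that $O_{\alpha+1}$ is finite whenever $O_\alpha$ is.

The group $O_0$ is finite, since $G$ is virtually torsion-free. Suppose
that $O_\alpha$ is finite. Then $G$ is ascendant and of finite index in
$GO_\alpha$, hence subnormal. Choose a torsion-free subgroup $G^*\leq G$
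which is normal and of finite index in $GO_\alpha$. As
$G^*\cap O_\alpha=1$, Lemma~\ref{wielandt} applies to the images of
$O_\alpha$ and $G$ in $GO_\alpha/G^*$. It gives
$|O_\alpha|\leq(|O_0|^{r+1})!$. This bound does not depend on $\alpha$, so
finiteness also passes to limit ordinals.
\end{proof}

\section{The nilpotent radical}

\begin{lm}\label{module}
Let $M$ be a finite dimensional $\Q G$-module with $M^G=0$. Let $W$ be a
submodule such that $G$ acts unipotently on $M/W$.

a) We have $\dim M\leq(h(G)+1)\dim W$.

b) Suppose that $M$ is a nilpotent Lie algebra on which $G$ acts by
automorphisms, and that $W$ is a subalgebra. Then the class of $M$ is at
most $\dim W$.
\end{lm}
\begin{proof}
Let $L$ be the Zariski closure of the image of $G$ in $\GL(M)$. Take the
closures of the terms of a minimax series of $G$. A cyclic factor adds at
most $1$ to the dimension of the unipotent radical. A torsion factor adds
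nothing, since by Minkowski's bound a locally finite group of rational
points of a $\Q$-group is finite. Hence $\dim R_u(L)\leq h(G)$.

Extend scalars to $\C$ and write $L=R_u(L)\rtimes T$ with $T$
reductive~\cite{Mos}. Let $D$ be the smallest closed normal subgroup of $L$
containing $T$. Then $D=D_uT$, where $D_u=D\cap R_u(L)$. The group $L/D$ is
unipotent and has no nonzero fixed vector in $M^D$, so $M^D=0$. Also $T$
acts trivially on $M/W$, and therefore so does $D$. Write
$M=M^T\oplus M^+$, where $M^+$ is the sum of the nontrivial isotypic
components of $T$. Then $M^+\subset W$.

a) The action of $\Lie D_u$ gives a linear map $M^T\to\Hom(\Lie D_u,W)$
with kernel $M^D=0$. So $\dim M^T\leq h(G)\dim W$.

b) Since $[M^T,M^+]\subset M^+$, the subalgebra generated by $M^+$ is an
ideal. Let $\fr$ be the sum of its $L$-translates. This is an $L$-invariant
ideal contained in $W$, and $D$ acts trivially on $M/\fr$. Put $\fr_1=\fr$
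and $\fr_{j+1}=[M,\fr_j]$. For $\delta\in D$, multilinearity gives
$$
\delta[x_1,\dots,x_j]-[x_1,\dots,x_j]\in\fr_j .
$$
For $j=\dim W+1$ we have $\fr_j=0$. So all brackets of this length lie in
$M^D=0$.
\end{proof}

\begin{df}
Let $U^+$ be the preimage in $K$ of the locally nilpotent radical of $K/O$.
The group $U^+/O$ is torsion-free, because its torsion subgroup is locally
finite and normal in $K/O$. Let $\fu$ be its rational Lie algebra and let
$\Ad:K\to\Aut\fu$ be the action by conjugation.
\end{df}

\begin{thm}\label{radical}
a) The algebra $\fu$ is finite dimensional and nilpotent of class at most
$h(\Fit G)$. Moreover $\fu^G=0$.

b) Let $H$ be the Zariski closure of $\Ad K$ and let $\bar H=H/R_u(H)$.
The kernel of $K\to\bar H$ is $U^+$.

c) The group $U^+$ has a torsion-free subgroup $U$ of finite index which is
normal in $K$.
\end{thm}
\begin{proof}
In a) and b) we work in $K/O$, and $K$, $G$, $G_\alpha$ denote the images of
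these groups. Thus $C_K(G)$ is finite, and $K$ has no nontrivial finite
ascendant subgroup. Put $N=U^+/O$.

a) A nonzero vector of $\fu^G$ would give an element of infinite order in
$C_K(G)$. So $\fu^G=0$. Let $\fu_\alpha$ be the Lie algebra of $N_\alpha$.
The algebra $\fu_0$ has dimension $h(N_0)<\infty$. Since
$[N_{\alpha+1},G]\leq N_\alpha$ and $N_\alpha$ is normal in $N_{\alpha+1}$,
the group $G$ acts trivially on $\fu_{\alpha+1}/\fu_\alpha$.

We claim that $\dim\fu_\alpha\leq(h(G)+1)\dim\fu_0$ for all $\alpha$. If
this holds for $\alpha$, then every finite dimensional space between
$\fu_\alpha$ and $\fu_{\alpha+1}$ is a module to which
Lemma~\ref{module}a) applies, with $W=\fu_0$. So it holds for $\alpha+1$.
Limit steps are clear. Thus $\fu$ is finite dimensional, hence nilpotent,
and its class is at most $\dim\fu_0$ by Lemma~\ref{module}b). We check that
$\dim\fu_0\leq h(\Fit G)$ at the end of the proof.

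b) Let $C=C_K(N)$ and $Z=Z(N)=C\cap N$. We first show that $C=Z$. Let
$E\leq C$ be ascendant in $K$. If $E$ is nilpotent, then $E\leq N$, so
$E\leq Z$. If $[E,E]$ is finite, then it is trivial, and again $E\leq Z$.

Suppose that $C_0\not\leq Z$. The virtually solvable group
$C_0/(C_0\cap Z)$ has a nontrivial normal subgroup $E/(C_0\cap Z)$ which is
abelian or finite. In the first case $E$ is nilpotent. In the second
$[E,E]$ is finite by Schur's theorem. Both are impossible, so $C_0\leq Z$.

Now suppose that $C_\alpha\leq Z$ and put $E=C_{\alpha+1}$. For each
$g\in G$ the map $x\mapsto x^{-1}g(x)$ sends $E$ to $Z$. It is a
homomorphism, as $Z$ is central in $C$. Hence $[E,E]$ centralizes $G$ and
is finite, so $E\leq Z$. By induction $C=Z$.

Thus $\ker\Ad=Z$. The preimage of $R_u(H)$ in $K$ is nilpotent modulo $Z$
and acts unipotently on $Z$. It is therefore nilpotent, and lies in $N$.
Conversely $\Ad N$ is a normal unipotent subgroup of $\Ad K$, so it lies in
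$R_u(H)$.

c) We return to the original groups. The group $Y=C_{U^+}(O)$ is nilpotent
of finite rank, has finite index in $U^+$, and has torsion subgroup
$Y\cap O$. By a lemma of Mal'cev (see~\cite[Chapter 6]{Seg}) there is
$e\geq1$ such that every product of $e$-th powers in $Y$ is an $|O|$-th
power. The subgroup $U$ generated by the $e$-th powers is then
torsion-free, normal in $K$ and of finite index in $Y$. Finally,
$U_0\leq\Fit G$, so $\dim\fu_0=h(U_0)\leq h(\Fit G)$.
\end{proof}

We fix $U$ as in part c). It is a Zariski dense subgroup of $\bU(\Q)$, where
$\bU=\exp\fu$ is the unipotent $\Q$-group with Lie algebra $\fu$. We
identify $\Aut\bU$ with $\Aut\fu$.

\section{Denominators}

\begin{df}
A set of rational points of an affine $\Q$-variety \emph{involves finitely
many primes} if all its coordinates lie in $\Z[1/m]$ for some $m$. This
property is preserved by morphisms defined over $\Q$.
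\end{df}

\begin{lm}\label{primes}
a) The groups $U\leq\bU(\Q)$ and $\Ad K\leq H(\Q)$ involve finitely many
primes.

b) An automorphism of $\bU$ which commutes with $\Ad G$ and fixes $U_0$
pointwise is trivial.
\end{lm}
\begin{proof}
Choose $g_1,\dots,g_s\in G$ with no common nonzero fixed vector in $\fu$,
and put
$$
\psi:\bU\to\bU^s,\qquad \psi(u)=\big(u^{-1}g_i(u)\big)_i .
$$
This is an orbit map, with trivial stabilizer, for the action
$(v_i)\cdot u=(u^{-1}v_ig_i(u))$. Orbits of unipotent groups on affine
varieties are closed~\cite[4.10]{Bor}. So $\psi$ is a closed embedding, and
it has a polynomial left inverse defined over $\Q$. Note that
$\psi(U_{\alpha+1})\subset U_\alpha^s$.

a) Use exponential coordinates. Since $U_0$ is minimax, some ring $\Z[1/m]$
contains the coordinates of all its elements and the coefficients of the
left inverse. By induction it contains the coordinates of the elements of
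every $U_\alpha$. The $\Z[1/m]$-span of $\log U$ is then a free module of
rank $\dim\fu$, and $\Ad K$ preserves it.

b) Such an automorphism $x$ commutes with $\psi$. If $x$ fixes $U_\alpha$
pointwise, then $\psi(x(u))=\psi(u)$ for $u\in U_{\alpha+1}$, so $x(u)=u$.
By induction $x$ fixes $U$ pointwise.
\end{proof}

\chapter{Groups of Arithmetic Type}

This chapter contains the lemmas about algebraic groups used in Chapter 3.
Integral points are taken in a fixed matrix realization.

\section{Zariski closures and unipotent groups}

\begin{lm}\label{closures}
The members of a chain of subgroups of $\GL_n(\Q)$ have only finitely many
different Zariski closures.
\end{lm}
\begin{proof}
By dimension there are finitely many different identity components. If a
closure $L$ has identity component $L^\circ$, then $L/L^\circ$ is a finite
group of rational points of the $\Q$-group $N_{\GL_n}(L^\circ)/L^\circ$.
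Minkowski's theorem bounds its order.
\end{proof}

Let $\bV$ be a unipotent $\Q$-group. Recall that $\bV(\Q)$ is dense in
$\bV(\mathbb{A}_f)$, and that every Zariski dense subgroup of $\bV(\Q)$
contains a congruence subgroup (see~\cite{PR,Seg}).

\begin{lm}\label{unip}
Let $V\leq\bV(\Q)$ be Zariski dense and involve finitely many primes. Let
$V_p$ be its closure in $\bV(\Q_p)$.

a) The groups $V_p$ are open, $V_p=\bV(\Z_p)$ for almost all $p$, and
$V=\bV(\Q)\cap\prod_pV_p$.

b) Let a $\Q$-group $\bB$ act on $\bV$ by automorphisms. If a Zariski dense
subgroup of $\bB(\Q)$ preserves $V$, then the stabilizer of $V_p$ in
$\bB(\Q_p)$ is open.
\end{lm}
\begin{proof}
a) Since $V$ contains a congruence subgroup, its closure $\hat V$ in
$\bV(\mathbb{A}_f)$ is open and $V=\hat V\cap\bV(\Q)$. The group $\hat V$ is
closed under raising to powers in $\hat\Z$. So it contains the
$p$-components of its elements, and it is the restricted product of the
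groups $V_p$. For almost all $p$ we have $V\leq\bV(\Z_p)\leq\hat V$. All
three claims follow.

b) Let $E$ be generated by the one-parameter groups $\exp(\Q_py)$ contained
in $V_p$. It is the group of $\Q_p$-points of an algebraic subgroup of
$\bV$. By Zariski density this subgroup is normal and $\bB$-invariant.

The open subgroup $V_p/E$ of $\bV(\Q_p)/E$ contains no nontrivial
one-parameter group. We claim that it is compact. Otherwise it contains
elements $x_n$ such that $p^{k_n}\log x_n\to y\neq0$ with $k_n\to\infty$.
Then it contains $\exp(p^{-j}y)$ for all $j$, and hence $\exp(\Q_py)$. Now
$\bB(\Q_p)$ acts continuously on $\bV(\Q_p)/E$, so the compact open
subgroup $V_p/E$ has an open stabilizer.
\end{proof}

\section{Semisimple groups}

Let $S$ be a connected semisimple $\Q$-group, adjoint or simply connected.
Then $S=\prod_i\mathrm{Res}_{k_i/\Q}S^{(i)}$, where $S^{(i)}$ is absolutely
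almost simple over a number field $k_i$. By a place of $S$ we mean an index
$i$ together with a finite place $v$ of $k_i$. We put
$S_v=S^{(i)}(k_{i,v})$. The group $S(\Q_p)$ is the product of the $S_v$ over
the places above $p$.

\begin{df}
Let $\Sigma$ be a finite set of places of $S$. A subgroup of $S(\Q)$ is
called $\Sigma$-arithmetic if it is commensurable with the group of all
elements which are integral at the places outside $\Sigma$. It is \emph{of
arithmetic type} if it is $\Sigma$-arithmetic for some $\Sigma$.
\end{df}

We need the following known results.

\begin{enumerate}
\item[(A1)] A $\Sigma$-arithmetic group is finitely generated. The map from
the simply connected group to the adjoint group sends $\Sigma$-arithmetic
subgroups to $\Sigma$-arithmetic subgroups~\cite[Section 5.4]{PR}.

\item[(A2)] Suppose that $S_v$ is not compact. The subgroup $S_v^+$
generated by the unipotent elements is open, of finite index, compactly
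generated, and has no proper noncentral normal subgroup. It equals $S_v$ in
the simply connected case~\cite[Chapters 3 and 7]{PR}. By a theorem of Tits,
every proper open subgroup of $S_v^+$ is compact~\cite{Pra}. Thus every
noncompact open subgroup of $S_v$ contains $S_v^+$.
\end{enumerate}

Note also that a subgroup of $S(\Q)$ which involves finitely many primes,
and is bounded at every place outside $\Sigma$, has a subgroup of finite
index which is integral outside $\Sigma$.

\begin{lm}\label{index}
Let $S$ be adjoint and let $\Delta\leq S(\Q)$ be Zariski dense and of
arithmetic type. Suppose that $\Delta$ is ascendant in a group
$\Lambda\leq S(\Q)$ which involves finitely many primes. Then $\Delta$ has
finite index in $\Lambda$.
\end{lm}
\begin{proof}
Let $\Delta$ be $\Sigma$-arithmetic. It suffices to show that $\Lambda$ is
bounded at each place $v\notin\Sigma$. The closure of $\Delta$ in $S_v$ is
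compact and infinite. By Zariski density its $p$-adic Lie algebra is an
ideal in the simple Lie algebra of $S_v$. So this closure is open.

Let $C_\beta$ be the closures in $S_v$ of the terms of an ascending series
from $\Delta$ to $\Lambda$. They are open, and they form an ascending
series. Suppose that some $C_\beta$ is not compact, and take the least such
$\beta$. By (A2) we have $S_v^+\leq C_\beta$. Since $S_v^+$ is compactly
generated, $\beta$ is not a limit ordinal. So $C_{\beta-1}\cap S_v^+$ is a
compact open normal subgroup of $S_v^+$, contrary to (A2).
\end{proof}

\begin{lm}\label{image}
Let $S$ be adjoint, let $P$ be a connected $\Q$-group, and let
$\rho:P\to S$ be a $\Q$-morphism which induces an isogeny
$P/R_u(P)\to S$. For each prime $p$ let $\Omega_p$ be an open subgroup of
$P(\Q_p)$, containing $P(\Z_p)$ for almost all $p$. Put
$A=P(\Q)\cap\prod_p\Omega_p$. If $\rho(A)$ involves finitely many primes,
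then it is of arithmetic type.
\end{lm}
\begin{proof}
Let $\Sigma$ be the finite set of places at which $\rho(A)$ is unbounded.
It suffices to show that $\rho(A)$ contains a $\Sigma$-arithmetic group.

Put $R=R_u(P)$. Let $\sigma:\tilde S\to P$ map the simply connected cover
of $S$ onto a Levi $\Q$-subgroup, so that $\rho\sigma$ is the covering map.
The subgroups
$$
\tilde\Omega_p=\sigma^{-1}\big(R(\Q_p)\Omega_p\big)\leq\tilde S(\Q_p)
$$
are open, and contain $\tilde S(\Z_p)$ for almost all $p$. By the
finiteness of local Galois cohomology, $R(\Q_p)\sigma(\tilde S(\Q_p))$ has
finite index in $P(\Q_p)$. So for $v\in\Sigma$ above $p$ the projection of
$\tilde\Omega_p$ to $\tilde S_v$ is open and unbounded. By (A2) it is all
of $\tilde S_v$. Then $\tilde\Omega_p\cap\tilde S_v$ is open and normal in
$\tilde S_v$, so $\tilde S_v\leq\tilde\Omega_p$. It follows that
$\tilde A=\tilde S(\Q)\cap\prod_p\tilde\Omega_p$ contains a
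$\Sigma$-arithmetic group.

Let $\gamma\in\tilde A$. For each $p$ the set of $y\in R(\Q_p)$ with
$y\sigma(\gamma)\in\Omega_p$ is open and nonempty. It contains $R(\Z_p)$
for almost all $p$. Since $R(\Q)$ is dense in $R(\mathbb{A}_f)$, some
$y\in R(\Q)$ satisfies $y\sigma(\gamma)\in A$. Hence
$\rho\sigma(\tilde A)\leq\rho(A)$, and we apply (A1).
\end{proof}

\chapter{The Upper Bound}

We return to the groups $G$, $K$, $U$ and $H$ of Chapter 1. We first show
that every $G_\alpha/U_\alpha$ is finitely generated (Theorem~\ref{fg}), and
then we bound the height (Theorem~\ref{upper}).

\section{Automorphisms which are trivial modulo $U$}

The next lemma uses that $G_{\alpha+1}$ is the full automorphism group of
$G_\alpha$.

\begin{lm}\label{adelic}
Let $\alpha<\omega^2$ and suppose that $G_\alpha/U_\alpha$ is finitely
generated. Let $A$ be the kernel of the action of $G_{\alpha+1}$ on
$G_\alpha/U_\alpha$. Then $A$ embeds as a Zariski dense subgroup in a
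$\Q$-group $\bB$ in such a way that:

a) $\Ad:A\to H$ extends to a $\Q$-morphism $\bB\to H$ with unipotent kernel;

b) $A=\bB(\Q)\cap\prod_p\Omega_p$, where $\Omega_p$ is an open subgroup of
$\bB(\Q_p)$ which contains $\bB(\Z_p)$ for almost all $p$.
\end{lm}
\begin{proof}
Put $V=U_\alpha$ and let $\bV$ be its Zariski closure in $\bU$. For
$g\in G_\alpha$ and $x\in A$ put $d_g(x)=g^{-1}x(g)\in V$. We have
\begin{gather}
d_g(xy)=d_g(x)\cdot x\big(d_g(y)\big),\label{e1}\\
d_{gg'}(x)=g'^{-1}d_g(x)g'\cdot d_{g'}(x),\label{e2}\\
\Ad x\,\Ad g\,(\Ad x)^{-1}=\Ad g\,\Ad d_g(x).\label{e3}
\end{gather}
Let $g_1,\dots,g_s$ generate $G_\alpha$ modulo $V$. By~\eqref{e1} the map
$$
A\to\bU^s\rtimes H,\qquad x\mapsto\big(d_{g_1}(x),\dots,d_{g_s}(x);\Ad x\big)
$$
is a homomorphism. It is injective, since its kernel centralizes
$G_\alpha$. Let $\bB$ be the Zariski closure of the image. Part a) is clear,
and we keep the notation $\Ad$ for the projection to $H$.

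The group $\bB$ preserves $\bV$. Each $d_g$ extends to a $\Q$-morphism
$\bB\to\bV$. This is clear for $g=g_i$ and for $g\in V$, and it follows
from~\eqref{e2} in general. By density \eqref{e1}--\eqref{e3} hold on $\bB$.
Put
$$
\Omega_p=\{x\in\bB(\Q_p)\mid x(V_p)=V_p \text{ and } d_{g_i}(x)\in V_p
\text{ for all } i\}.
$$
This is a subgroup containing $A$. By Lemmas~\ref{primes}a) and~\ref{unip}
it is open, and it contains $\bB(\Z_p)$ for almost all $p$.

Let $x\in\bB(\Q)$ lie in every $\Omega_p$. By Lemma~\ref{unip}a) we have
$x(V)=V$ and $d_{g_i}(x)\in V$. By~\eqref{e2} all $d_g(x)$ lie in $V$, and
$g\mapsto g\,d_g(x)$ is an endomorphism of $G_\alpha$. It is bijective on
$V$ and trivial modulo $V$, so it is an automorphism. Hence it is
conjugation by some $k\in A$.

Put $y=k^{-1}x$. By~\eqref{e1} we have $d_g(y)=1$ for all $g\in G_\alpha$.
So $\Ad y$ fixes $V$ pointwise, and by~\eqref{e3} it commutes with $\Ad G$.
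Lemma~\ref{primes}b) gives $\Ad y=1$. Therefore $y=1$ and $x\in A$.
\end{proof}

\section{Finite generation modulo $U$}

\begin{df}
Let $S=\bar H^\circ/Z(\bar H^\circ)$. This is an adjoint semisimple
$\Q$-group. Let $K^\circ$ be the preimage of $H^\circ$ in $K$, and let
$\rho$ denote the natural maps from $H^\circ$ and from $K^\circ$ to $S$. Put
$$
\Delta_\alpha=\rho(K^\circ\cap G_\alpha),
$$
and let $S_\alpha$ be the Zariski closure of $\Delta_\alpha$.
\end{df}

The groups $\Delta_\alpha$ form an ascending series, and by
Lemma~\ref{primes} they involve finitely many primes. By
Lemma~\ref{closures} the groups $S_\alpha$ form a finite subnormal series
ending at $S$. Now $S(\C)$ is a direct product of nonabelian simple groups,
and $S_\alpha$ is defined over $\Q$. So each $S_\alpha$ is a product of
$\Q$-simple factors of $S$.

\begin{thm}\label{fg}
For every $\alpha$, the group $\Delta_\alpha$ is of arithmetic type in
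$S_\alpha$, and $G_\alpha/U_\alpha$ is finitely generated.
\end{thm}
\begin{proof}
The second claim follows from the first. Indeed, $K/K^\circ$ and $U^+/U$
are finite. By Theorem~\ref{radical}b), the quotient of the kernel of
$K^\circ\to S$ by $U^+$ embeds in $Z(\bar H^\circ)(\Z[1/m])$ for some $m$.
This is a finitely generated abelian group by the $S$-unit theorem.
Finally, $\Delta_\alpha$ is finitely generated by (A1).

We prove the first claim by induction. Since $G$ is virtually solvable,
$S_0=1$. If $\alpha$ is a limit ordinal, then $S_\alpha=S_\beta$ for some
$\beta<\alpha$, and $\Delta_\beta$ has finite index in $\Delta_\alpha$ by
Lemma~\ref{index}.

Suppose that the theorem holds for $\alpha$. Write
$$
S_{\alpha+1}=S_\alpha\times S^*,\qquad \Delta^*=\Delta_{\alpha+1}\cap S^* .
$$
The group $\Delta_\alpha$ is normal in the projection of
$\Delta_{\alpha+1}$ to $S_\alpha$, and by Lemma~\ref{index} it has finite
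index there. So $\Delta_\alpha\times\Delta^*$ has finite index in
$\Delta_{\alpha+1}$, and $\Delta^*$ is Zariski dense in $S^*$. It remains
to show that $\Delta^*$ is of arithmetic type. Let $A$ and $\bB$ be as in
Lemma~\ref{adelic}.

\begin{lm}\label{dense}
The group $\rho(A\cap K^\circ)$ is a Zariski dense subgroup of $S^*$.
\end{lm}
\begin{proof}
This group lies in $S_{\alpha+1}$ and centralizes $\Delta_\alpha$. So it
lies in $S^*$.

Let $X$ be the preimage of $\Delta^*$ in $K^\circ\cap G_{\alpha+1}$.
Conjugation by $G_{\alpha+1}$ preserves $S_\alpha$ and $S_{\alpha+1}$, hence
also $S^*$. So $X$ is normal in $G_{\alpha+1}$, and
$[X,G_\alpha]\leq X\cap G_\alpha$. Since $S^*\cap S_\alpha=1$, the image of
$X\cap G_\alpha$ in $\bar H$ lies in $Z(\bar H^\circ)$. For each
$g\in G_\alpha$ the map $x\mapsto x^{-1}g(x)$ therefore induces a
homomorphism from $X$ to the abelian group $Z(\bar H^\circ)$. It follows
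that $[X,X]$ centralizes $G_\alpha$ modulo $U^+$.

As $U^+/U$ is finite, the orbits of $[X,X]$ on $G_\alpha/U_\alpha$ are
finite. The latter group is finitely generated, so a subgroup of finite
index in $[X,X]$ lies in $A$. Its image has finite index in
$[\Delta^*,\Delta^*]$, and is therefore Zariski dense in $S^*$.
\end{proof}

Let $P$ be the last term of the derived series of $\bB^\circ$. It is
connected and perfect, so its radical is unipotent. By Lemma~\ref{dense} the
morphism $\rho\circ\Ad$ maps $\bB^\circ$, and hence $P$, onto $S^*$. Its
kernel is solvable, so it induces an isogeny $P/R_u(P)\to S^*$. By
Lemmas~\ref{adelic} and~\ref{image}, the group $\rho(A\cap P)$ is of
arithmetic type in $S^*$.

The group $A\cap P$ contains a term of the derived series of
$A\cap\bB^\circ$, so it is Zariski dense in $P$. It is normal in $A$, and
$A$ is normal in $G_{\alpha+1}$. Thus $\rho(A\cap P)$ is Zariski dense in
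$S^*$ and subnormal in $\Delta^*$. By Lemma~\ref{index} it has finite index
in $\Delta^*$. This finishes the induction.
\end{proof}

\section{The height}

\begin{lm}\label{layer}
Let $N\leq M\leq U$ be normal subgroups of $K$ with $[U,M]\leq N$. If
$N\leq G_\beta$ for some $\beta<\omega^2$, then $M\leq G_{\beta+\omega}$.
\end{lm}
\begin{proof}
Put $\lambda=\beta+\omega$. By Lemma~\ref{stable} it suffices to show that
every $z\in M_{\lambda+1}$ lies in $G_\lambda$. By Theorem~\ref{fg} there
are elements $g_1,\dots,g_s$ which generate $G_\lambda$ modulo $U_\lambda$.
The commutators $[z,g_i]$ lie in $M_\lambda$. Choose $\gamma$ with
$\beta\leq\gamma<\lambda$ such that $G_\gamma$ contains all $g_i$ and all
$[z,g_i]$.

The group $M_\gamma$ contains $N$. So $U$ normalizes it and acts trivially
on $M/M_\gamma$. Each $g_i$ also normalizes $M_\gamma$, and fixes the coset
$zM_\gamma$. Hence all of $G_\lambda$ fixes this coset and its inverse. In
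particular $[z^{\pm1},G_\gamma]\leq G_\gamma$. So $z$ normalizes
$G_\gamma$, and $z\in G_{\gamma+1}\leq G_\lambda$.
\end{proof}

\begin{thm}\label{upper}
Let $G$ be a virtually torsion-free, virtually solvable minimax group with
trivial center, and let $d=h(\Fit G)$. Then $\tau(G)<\omega\cdot(d+1)$. The
last group of the tower has a torsion-free nilpotent minimax normal subgroup
of class at most $d$ with finitely generated quotient.
\end{thm}
\begin{proof}
By Theorem~\ref{radical} the class of $U$ is at most $d$. Applying
Lemma~\ref{layer} to the upper central series of $U$, we get
$U\leq G_{\omega d}$. By Theorem~\ref{fg} the group
$G_{\omega d+\omega}/U$ is finitely generated. So
$G_{\omega d+\omega}=G_{\omega d+n}$ for some finite $n$, and
$\tau(G)\leq\omega d+n$. In particular $K$ is the last group of the tower.
The group $U$ is minimax by Lemma~\ref{primes}a).
\end{proof}

\chapter{Polycyclic Groups of Prescribed Height}

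In this chapter we compute some towers explicitly. In each case we show that
all automorphisms come from one ambient group, so that the automorphism
tower is a tower of normalizers. Theorem~\ref{omega} gives the height
$\omega$, and Theorem~\ref{heights} gives all other heights below
$\omega^2$. The notation of the previous chapters is no longer in force.

\section{Extending automorphisms}

\begin{lm}\label{extend}
Let $\Gamma=V\rtimes D$, where $V$ is a characteristic torsion-free nilpotent
subgroup with rational Mal'cev completion $V^\Q$. Let $\Phi$ be a finite
characteristic subgroup of $D$. Then every automorphism of $\Gamma$ extends
to an automorphism of $V^\Q\rtimes D$. After composition with conjugation by
a suitable element of $V^\Q$, the extension preserves $\Phi$.
\end{lm}
\begin{proof}
The restriction of an automorphism $\phi$ to $V$ extends uniquely to
$V^\Q$. By this uniqueness, $u\gamma\mapsto\phi(u)\phi(\gamma)$ is a well
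defined automorphism of $V^\Q\Gamma=V^\Q\rtimes D$. It preserves $V^\Q$ and
$V^\Q\Phi$. The upper central factors of $V^\Q$ are rational vector spaces,
so the first cohomology of $\Phi$ with coefficients in them vanishes. Hence
all complements to $V^\Q$ in $V^\Q\Phi$ are conjugate.
\end{proof}

\section{Height $\omega$}

Let $E=\Q^2\times\Q$ be the rational Heisenberg group, with
$$
(w,z)(w',z')=(w+w',\,z+z'+\det(w,w')).
$$
The group $\GL_2(\Q)$ acts on it by $g(w,z)=(gw,\,z\det g)$. Let
$D\leq\GL_2(\Z)$ be the symmetry group of the form $x^2+xy+y^2$. It is
dihedral of order $12$. It is its own normalizer in $\GL_2(\Z)$, since the
invariant form is unique up to a scalar. For a group $L$ with
$\Z\leq L\leq\Q$, put $\Gamma_L=(\Z^2\times L)\rtimes D$.

\begin{thm}\label{omega}
The group $\Gamma_L$ has trivial center, and $\Aut\Gamma_L=\Gamma_{L/2}$.
Hence the polycyclic group $\Gamma_\Z$ has height $\omega$.
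\end{thm}
\begin{proof}
The centralizer of $\Gamma_L$ in $E\rtimes D$ is trivial: it lies in
$Z(E)$, which is inverted by the reflections in $D$.

The Fitting subgroup of $\Gamma_L$ is $\Z^2\times L$. Given an automorphism
of $\Gamma_L$, apply Lemma~\ref{extend} with $\Phi=D$. The resulting
automorphism of $E\rtimes D$ fixes the central involution $-1\in D$. So it
acts on $E$ as an element $g\in\GL_2(\Q)$. This $g$ preserves $\Z^2$ and
normalizes $D$, so $g\in D$. As $D$ acts faithfully on $E$, the automorphism
is conjugation by $g$. Thus $\Aut\Gamma_L$ is the normalizer of $\Gamma_L$
in $E\rtimes D$.

If $(w,z)$ normalizes $\Gamma_L$, then $(g-1)w\in\Z^2$ for all $g\in D$.
For $g$ of order $6$ we have $g-1\in\GL_2(\Z)$, so $w\in\Z^2$. The element
$(0,z)$ normalizes $\Gamma_L$ if and only if $2z\in L$. This proves the
formula. The tower of $\Gamma_\Z$ increases strictly up to
$\Gamma_{\Z[1/2]}$, and stops there.
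\end{proof}

\section{Triangular groups}

Fix $n\geq1$ and an odd integer $q>\max(n,3)$. For $1\leq i\leq n$ consider
the real numbers, rings and fields
$$
\pi_i=2^{1/q^{\,n-i}},\qquad R_i=\Z[\pi_i],\qquad F_i=\Q(\pi_i).
$$
Then $R_1\supset\dots\supset R_n=\Z$ and $R_i/\pi_iR_i=\F_2$. The element
$\pi_i-1$ is a unit. We need one more index $*$. Let $\xi$ be the real root
of $x^3-x-1$, and put $R_*=\Z[\xi]$, $F_*=\Q(\xi)$ and $\pi_*=1$. Both
$\xi$ and $\xi-1$ are units.

For every $i\in\{1,\dots,n,*\}$ these choices have the following
consequences.
\begin{enumerate}
\item[(F1)] The field $F_i$ has no nontrivial automorphism, and its only
roots of unity are $\pm1$.
\item[(F2)] The group $R_i^\times$ is finitely generated and spans $F_i$
over $\Q$.
\item[(F3)] The elements $\varepsilon-1$ with $\varepsilon\in R_i^\times$
generate the ideal $\pi_iR_i$.
\end{enumerate}
For (F3) use the units $-1$ and $\pi_i-1$ if $i\leq n$, and the unit $\xi$
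if $i=*$.

We also choose a rational vector space $X$, a lattice $X_0\subset X$ and a
linear form $f:X\to\Q$, in one of two ways.

\smallskip
\noindent\emph{Case I.} $X=\Q$, $X_0=\Z$ and $f(x)=2^mx$, for some integer
$m\geq0$.

\noindent\emph{Case II.} Here $n\geq2$. With $\theta=\pi_{n-1}$, let
$X=\Q+\Q\theta$, $X_0=\Z+\Z\theta$ and $f(a+b\theta)=b$.

\begin{df}
The \emph{roots} are the pairs $(i,j)$ with $1\leq i<j\leq n+1$, together
with $(*,n)$ and $(*,n+1)$. Put $\cN_{n,n+1}=X$, and $\cN_{ij}=F_i$ for all
other roots. Put $F_{n+1}=\Q$ and $\cN=\bigoplus\cN_{ij}e_{ij}$. We make
$\bigoplus_iF_ie_{ii}\oplus\cN$ into an associative $\Q$-algebra by the
usual rules of matrix multiplication, with the single exception
$$
ae_{*,n}\cdot xe_{n,n+1}=af(x)\,e_{*,n+1}.
$$
Let $T$ be the group of invertible diagonal elements $t=\sum t_ie_{ii}$ with
$t_{n+1}=1$. It acts on $\cN_{ij}$ by multiplication by $t_it_j^{-1}$. Our
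ambient group is $B=(1+\cN)\rtimes T$.

Let $J^0\subset\cN$ be the subring with components $J^0_{n,n+1}=X_0$, and
$J^0_{ij}=R_i$ for all other roots. Let $D^0$ consist of the $t\in T$ with
$t_i\in R_i^\times$ for $i\neq n+1$. Put
$$
G=(1+J^0)\rtimes D^0 .
$$
This group is polycyclic by (F2).

A subgroup $(1+J)\rtimes D$ of $B$ is called \emph{standard} if
$D^0\leq D\leq T$ and $J=\bigoplus J_{ij}e_{ij}$ is a subring containing
$J^0$ in which each $J_{ij}$ is an $R_i$-module.
\end{df}

\begin{lm}\label{rigid}
If $\Gamma=(1+J)\rtimes D$ is standard, then $C_B(\Gamma)=1$ and
$\Aut\Gamma=N_B(\Gamma)$.
\end{lm}
\begin{proof}
The group $1+\cN$ is the Mal'cev completion of $1+J$, and its Lie algebra is
$\cN$. The group $T$ acts faithfully on $\cN$, as we see from the roots
$(i,n+1)$. For the same reason an element of $B$ outside $1+\cN$ does not
act unipotently on $\cN$. So $1+J=\Fit\Gamma$.

By (F1) the torsion subgroup $\Phi$ of $D$ consists of the elements of $T$
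with entries $\pm1$. It acts on the spaces $\cN_{ij}$ by pairwise different
nontrivial characters. Hence $C_B(\Phi)=T$, and $C_B(\Gamma)=1$.

Take an automorphism of $\Gamma$, and let $\phi$ be the automorphism of
$(1+\cN)\rtimes D$ preserving $\Phi$ which is given by Lemma~\ref{extend}.
We must show that $\phi$ is conjugation by an element of $T$. It preserves
the centralizer $D$ of $\Phi$, and it permutes the spaces $\cN_{ij}$.

The dimension of $\cN_{ij}$ is $q^{n-i}$ for $i<n$, is $1$ or $2$ for $i=n$,
and is $3$ for $i=*$. So $\phi$ preserves each row. Give $(i,j)$ the degree
$j-i$, where $*$ is counted as $n-1$. The Lie algebra $\cN$ is generated in
degree $1$. So the spaces in one row are separated by the lower central
series, and $\phi$ preserves every $\cN_{ij}$.

Let $i\neq n$. By (F2) the operators by which $D$ acts on $\cN_{ij}$ span
the field $F_i$. The map $\phi$ normalizes this field, so by (F1) it is
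$F_i$-linear. Thus it acts on $\cN_{ij}$ as a scalar
$\lambda_{ij}\in F_i^\times$.

Next, $\phi$ acts on $X$ as a scalar $\lambda_{n,n+1}\in\Q^\times$. This is
clear in Case I. In Case II, the bracket with $\cN_{n-1,n}$ shows that $\phi$
acts on $X$ as multiplication by $\lambda_{n-1,n+1}/\lambda_{n-1,n}$. The
bracket with $\cN_{*,n}$ shows that $\phi$ preserves $\ker f=\Q$. So this
scalar is rational.

The brackets now give $\lambda_{ij}\lambda_{j,n+1}=\lambda_{i,n+1}$ for
$j\leq n$. Put $t_i=\lambda_{i,n+1}$. Then $\phi$ agrees on $1+\cN$ with
conjugation by $t$. Both maps preserve $D$, which acts faithfully on $\cN$.
So they also agree on $D$.
\end{proof}

\section{Normalizers}

Let $\Stab J$ denote the stabilizer of $J$ in $T$.

\begin{lm}\label{norm}
Let $\Gamma=(1+J)\rtimes D$ be standard. Suppose that $D$ acts trivially on
$\pi_i^{-1}J_{ij}/J_{ij}$ for every root. Then
$N_B(\Gamma)=(1+J')\rtimes\Stab J$, where $J'$ has the components
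$$
J'_{ij}=\{a\in\pi_i^{-1}J_{ij}\mid ae_{ij}J\subset J \text{ and }
Jae_{ij}\subset J\}.
$$
\end{lm}
\begin{proof}
Let $x=ut$ normalize $\Gamma$, where $u\in1+\cN$ and $t\in T$. Then
$xJx^{-1}=J$. For $b\in J_{ij}$ the $(i,j)$ entry of $xbe_{ij}x^{-1}$ is
$t_ibt_j^{-1}$. Applying this to $x$ and $x^{-1}$, we get $t\in\Stab J$.
Every element of $\Stab J$ normalizes $\Gamma$. So it remains to show that
$u=1+\sum u_{ij}e_{ij}$ normalizes $\Gamma$ if and only if $u\in1+J'$.

Suppose that $u$ normalizes $\Gamma$. For $b\in J_{jk}$, the $(i,k)$
component of $ube_{jk}u^{-1}$ is $u_{ij}e_{ij}\cdot be_{jk}$. For
$b\in J_{li}$, the $(l,j)$ component of $u^{-1}be_{li}u$ is
$be_{li}\cdot u_{ij}e_{ij}$. So these products lie in $J$. Now let
$t=1+(\varepsilon-1)e_{ii}$ with $\varepsilon\in R_i^\times$. Then
$u^{-1}tu-t$ lies in $tJ=J$, and its $(i,j)$ entry is
$(\varepsilon-1)u_{ij}$. By (F3) we get $u_{ij}\in\pi_i^{-1}J_{ij}$. Hence
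$u\in1+J'$.

Conversely, let $a\in J'_{ij}e_{ij}$, so that $(1+a)^{-1}=1-a$. For $b\in J$
and $t\in D$ we have
$$
(1+a)b(1-a)\in J,\qquad (1+a)t(1-a)t^{-1}=1+a-tat^{-1}\in1+J .
$$
The same holds for $-a$, so $1+a$ normalizes $\Gamma$. Every element of
$1+J'$ is a product of such elements, taken row by row in the order
$n,n-1,\dots,1,*$.
\end{proof}

\section{The tower}

\begin{thm}\label{heights}
The polycyclic group $G$ has trivial center, and
$$
\tau(G)=\begin{cases}
m&\text{in Case I with } n=1,\\
\omega\cdot(n-1)+\max(m,1)&\text{in Case I with } n\geq2,\\
\omega\cdot n&\text{in Case II.}
\end{cases}
$$
\end{thm}
\begin{proof}
Call a row $i<n$ of $J$ \emph{full} if $J_{ij}=R_i[1/2]$ for all $j$. We show
by induction that $G_\alpha$ is a standard group
$(1+J^\alpha)\rtimes D^\alpha$, where $J^\alpha$ is as follows. Here $s$
denotes a nonnegative integer.
\begin{enumerate}
\item Let $\alpha=\omega(i-1)+s$ with $1\leq i<n$. The rows $1,\dots,i-1$
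are full. Row $i$ is given by
$$
J^\alpha_{ij}=\pi_i^{-a_j(s)}R_i,\qquad a_j(s)=\max\big(0,\ s-(n+1-j)\big).
$$
The remaining rows are as in $J^0$.

\item Let $\alpha=\omega(n-1)+s$. The rows $1,\dots,n-1$ are full, and row
$*$ is as in $J^0$. The component $J^\alpha_{n,n+1}$ is $2^{-\min(s,m)}\Z$
in Case I, and $2^{-s}\Z+\Z\theta$ in Case II.
\end{enumerate}

For each of these rings, $\Stab J^\alpha$ consists of the $t\in T$ with
$t_i\in R_i[1/2]^\times$ for the full rows, and $t_i\in R_i^\times$ for the
other rows. These conditions are necessary because of the roots $(i,n+1)$.
They are sufficient because the rings $R_1,\dots,R_n$ decrease and
$R_n\subset R_*$. By (F3) the group $\Stab J^\alpha$ acts trivially on
$\pi_i^{-1}J^\alpha_{ij}/J^\alpha_{ij}$. So Lemmas~\ref{rigid}
and~\ref{norm} apply, and they give
$$
J^{\alpha+1}=(J^\alpha)',\qquad D^{\alpha+1}=\Stab J^\alpha .
$$
The full rows and the row $*$ never change, since
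$\pi_i^{-1}J_{ij}=J_{ij}$ for them.

Consider the situation (1), and start with row $i$. Multiplication on the
left imposes no condition, as the rows above are full. For $i<j<k$ we have
$1\in J^\alpha_{jk}\subset R_i$. So multiplication on the right imposes on
an $(i,j)$ entry exactly the condition that it lies in $J^\alpha_{ik}$ for
all $k>j$. The new exponent is therefore $s+1$ for $j=n+1$. For $j\leq n$ it
is
$$
\min\big(a_j(s)+1,\ a_{j+1}(s)\big)=a_j(s+1).
$$

Now let $i<j<k\leq n+1$, and suppose that
$b\in J^{\alpha+1}_{jk}\setminus J^0_{jk}$. Let $v$ be the $2$-adic
valuation on $F_i$, normalized by $v(\pi_i)=1$. We claim that
$v(b)=-v(\pi_j)$. This is clear if $J^0_{jk}=R_j$. For the root $(n,n+1)$ in
Case II, the product with $J^\alpha_{*,n}$ forces $f(b)\in\Z$. So
$b\in\frac12+X_0$, and the claim holds again. In particular $v(b)\leq-q$. On
the other hand, $J^\alpha_{ij}b\subset J^\alpha_{ik}$ gives
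$$
v(b)\geq a_j(s)-a_k(s)\geq j-k>-q .
$$
This contradiction shows that the rows below row $i$ do not change. So (1)
holds for $s+1$. In the union over all $s$ the row $i$ becomes full, which
gives the required description at $\omega i$.

In the situation (2) only the root $(n,n+1)$ can change. Its new component
consists of the $b\in\frac12J^\alpha_{n,n+1}$ with $f(b)\in\Z$. This gives
the formulas in (2), and finishes the induction.

We can now read off the height. In Case I the ring $J^\alpha$ grows exactly
until $\alpha=\omega(n-1)+m$. The group $D^\alpha$ is constant if $n=1$. If
$n\geq2$, it grows for the last time in the step from $\omega(n-1)$ to
$\omega(n-1)+1$. This gives the first two values.

In Case II the ring $J^\alpha$ grows at every step below $\omega n$. At
$\alpha=\omega n$ its $(n,n+1)$ component is $\Z[1/2]+\Z\theta$. The only
rational numbers which map this group onto itself are $\pm1$, so
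$\Stab J^{\omega n}=D^{\omega n}$. Lemma~\ref{norm} applies as before, and
the condition $f(b)\in\Z$ gives $(J^{\omega n})'=J^{\omega n}$. Hence
$G_{\omega n+1}=G_{\omega n}$.
\end{proof}

Case I gives $0$ and all successor ordinals below $\omega^2$. Case II and
Theorem~\ref{omega} give all limit ordinals below $\omega^2$. Together with
Theorem~\ref{upper}, this proves the theorem stated in the introduction.

\begin{rem}
The bound $\omega\cdot(d+1)$ cannot be lowered to $\omega\cdot d$ for $d=1$,
as the infinite dihedral group shows. However, the Hirsch length of our
groups of height $\omega n$ grows quickly with $n$. We do not know whether
the linear dependence on $d$ in Theorem~\ref{upper} is best possible.
\end{rem}

\end{document}
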